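\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}
\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Poi{\mathrm{Poi}}

\begin{document}

\title{Stochastically Scheduled Lock-Free Algorithms --\\ Sharp Latency Bounds and Constant-Time Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many concurrent data structures are built from a loop that scans the
memory and then tries to commit a change by compare-and-swap.
Alistarh, Censor-Hillel and Shavit studied such algorithms under a
uniformly random scheduler. They asked what happens under non-uniform
schedulers, and whether the resulting contention factor in the
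latency can be avoided. In this paper, we answer both questions for
schedulers that choose the processes independently from an arbitrary
distribution. We determine the system latency up to absolute
constants, allowing each process its own preamble and scan length.
For $n$ uniformly scheduled processes with a preamble of $q$ steps and
a scan of $s$ steps, it is of order $q+sn^{s/(s+1)}$. This disproves
the bound $O(q+s\sqrt n)$ for every fixed $s\ge2$. We then give a
deterministic wait-free implementation of any sequential object in
which every process spends, in the long run, a bounded number of steps
per operation. The bound depends neither on $n$ nor on the scheduling
distribution, which the algorithm does not know. Against an
adversarial scheduler, order $\log n$ steps are known to be necessary.
\end{abstract}

\section{Introduction}

1.1. {\em Lock-free algorithms and their latency.} A concurrent
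algorithm is lock-free if some operation always completes, and
wait-free if every operation of a process that keeps running completes.
Lock-free algorithms are used for stacks (Treiber, 1986), queues
(Michael and Scott, 1996) and counters, and every sequential object has
one (Herlihy, 1991). They commonly follow a single pattern. A process
reads a shared register, prepares an update, and installs it by a
compare-and-swap (CAS). If another process has changed the register in
the meantime, the CAS fails and the work is repeated.

An adversarial scheduler can make a process repeat this loop forever.
To describe typical executions, Alistarh, Censor-Hillel and Shavit
(2016) let a random process take each step. They introduced the class
$SCU(q,s)$ of algorithms with a preamble of $q$ steps and a scan of $s$
steps, and studied the system latency, which is the mean number of steps
between two completed operations. For $n$ equally likely processes
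they obtained the order $\sqrt n$ when $s=1$, and stated the bound
$O(q+s\sqrt n)$ in general. Their closing questions concern non-uniform
schedulers, objects with several methods, and algorithms that avoid
the contention factor $\sqrt n$.

Alistarh, Sauerwald and Vojnovi\'c (2015) treated an arbitrary
scheduling distribution $p$ for the basic read--CAS loop. They found
that the system latency has order $1/\|p\|_2$, and that process $i$
completes an operation once in about $\|p\|_2/p_i^2$ steps. Atalar,
Renaud-Goud and Tsigas (2016) developed approximate throughput models
for more general retry loops. Bender et al.\ (2026) study stochastic
scheduling in a different cost model, in which simultaneous writes to
a location are queued. Three gaps remain. (i) The available sharp
bounds do not cover longer scans. (ii) They do not show how a preamble
interacts with unequal speeds or unequal methods. (iii) They do not
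identify the least latency that any algorithm can achieve.

On the last point, tree-based algorithms need $O(\log n)$ steps per
operation under every scheduler. This holds for general objects if
registers are large (Afek, Dauber and Touitou, 1995; Jayanti, 1998), and
for fetch-and-increment with small registers (Ellen and Woelfel, 2013).
Jayanti (1998) proved that against an adversary, order $\log n$ steps
are necessary for fetch-and-increment, stacks and queues built from
load-linked/store-conditional memory, even with randomization and
unbounded registers. To our knowledge, no better order has been
obtained for a stochastic scheduler.

\vglue 0.1in
1.2. {\em Objectives and plan of the paper.} We address these three
gaps. The difficulty with a general retry loop is that the set of
competing processes fluctuates. A process leaves it on each success and
returns after its preamble, so its presence is correlated with the
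congestion that it meets. We do not compute the stationary
distribution. We combine a balance equation for the steps of one process
with a comparison to the system from which that process is removed.

The analysis shows that $m$ competitors finish a fixed number of
consecutive steps polynomially faster than one process does alone. We
turn this effect into an algorithm. The nodes of a combining tree are
operated by teams that grow geometrically towards the root, so that the
delays along a path form a convergent series.

The contributions are the following.
\begin{enumerate}
\item[(a)] The system latency of scan-and-validate algorithms is
determined up to absolute constants, for all scheduling distributions
and all preamble and scan lengths. The latency of every process is
bounded as well.
\item[(b)] Without preambles, the latency of each process is determined
up to constants, and the system latency has an explicit limit constant.
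\item[(c)] Every sequential object is given a wait-free implementation
of constant system latency under every scheduling distribution.
\end{enumerate}

Section 2 describes the model, the results and the new algorithm.
Section 3 contains examples, and Section 4 concludes. The longer proofs
are collected in the appendix.

\section{The stochastic scheduler model}

2.1. {\em The basic framework.} There are $n$ processes, which share
registers supporting read, write and CAS. A step is one access to one
register, and local computation is free. Each process invokes a new
operation as soon as its previous one returns. If $N_i(t)$ operations
of process $i$ are completed in the first $t$ steps of the system, the
individual and system latencies are
$$ W_i=\limsup_{t\to\infty}\frac{t}{N_i(t)},\qquad
W=\limsup_{t\to\infty}\frac{t}{N_1(t)+\cdots+N_n(t)}. $$

In a {\em scan-and-validate algorithm}, an operation of process $i$
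begins with a preamble of $q_i\ge0$ steps, which do not change the
decision register $R$. The process then makes {\em attempts}. An attempt
consists of a read of $R$, further $s_i-1\ge0$ reads, and a CAS on $R$
that expects the value read. No value is installed in $R$ twice. Hence
there are two possibilities.
\begin{itemize}
\item[(a)] No CAS on $R$ has succeeded since the attempt began. The
attempt is then a {\em success}, and the operation returns.
\item[(b)] Some CAS on $R$ has succeeded since the attempt began. The
attempt then fails, and a new attempt follows.
\end{itemize}
When $q_i=q$ and $s_i=s$ for all $i$, this is the class $SCU(q,s)$.
Different pairs $(q_i,s_i)$ represent processes that call different
methods.

\smallskip
2.2. {\em Notation and assumptions.} All latency bounds refer to the
following scheduler.

\begin{assumption}\label{asp}
The steps are assigned independently. Each is taken by process $i$
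with probability $p_i>0$, where $p_1+\cdots+p_n=1$.
\end{assumption}

Write $L_i=s_i+1$ for the length of an attempt, and let
\begin{equation}\label{eqphi}
\phi_i(t)=\min\Big\{\frac{p_it}{q_i+L_i},\
\Big(\frac{p_it}{L_i}\Big)^{L_i}\Big\},\qquad
\Phi(t)=\sum_{i=1}^n\phi_i(t).
\end{equation}
The first term is the number of operations that process $i$ would
complete in $t$ steps without interference. The second measures its
chance of fitting a whole attempt into $t$ steps. The function $\Phi$
increases continuously from $0$ to $\infty$, and we define $w$ by
$\Phi(w)=1$. Note that
\begin{equation}\label{eqscale}
\phi_i(ct)\ge c\,\phi_i(t)\quad\text{for } c\ge1.
\end{equation}
We write $\|p\|_L=(\sum_ip_i^L)^{1/L}$, and $a\asymp b$ if $a/b$ lies
between two positive constants.

\smallskip
2.3. {\em Main results.} For a scan-and-validate algorithm, $W$ and
$W_i$ are almost surely constant, and they are limits. The first theorem
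holds without any restriction on the parameters.

\begin{theorem}\label{th1}
Under Assumption \ref{asp}, every scan-and-validate algorithm satisfies
\begin{equation}\label{eqth1}
w/11\le W\le 75\,w,
\end{equation}
and, for every $i$,
\begin{equation}\label{eqth1b}
\frac{q_i+L_i}{p_i}\le W_i\le\frac{75}{p_i}\max\Big\{q_i+L_i,\
L_i\Big(\frac{825L_i}{p_iw}\Big)^{s_i}\Big\}.
\end{equation}
\end{theorem}

When all processes call the same method, the answer can be written
explicitly.

\begin{corollary}\label{cor1}
Consider $SCU(q,s)$, put $L=s+1$, and suppose that $p_1\ge\cdots\ge p_n$.
With the convention $1/0=\infty$, let
$$ M=\max_{0\le k\le n}\ \min\Big\{\frac{q+L}{p_1+\cdots+p_k},\
\frac{L}{(p_{k+1}^L+\cdots+p_n^L)^{1/L}}\Big\}. $$
Then $M/22\le W\le75M$. For the uniform scheduler, $W_i=nW$ and
\begin{equation}\label{equnif}
W\asymp q+s\,n^{s/(s+1)},
\end{equation}
with absolute constants.
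\end{corollary}

{\bf Proof.} Let
$\Phi_k(t)=t(q+L)^{-1}\sum_{i\le k}p_i+(t/L)^L\sum_{i>k}p_i^L$. The
indices for which the first term in (\ref{eqphi}) is the smaller one
form an initial segment. Hence $\Phi=\min_k\Phi_k$, and $w$ is the
largest of the roots of the equations $\Phi_k=1$. If $M_k$ is the $k$-th
minimum in the definition of $M$, then
$\Phi_k(M_k/2)\le1\le\Phi_k(M_k)$. Thus $M/2\le w\le M$. In the uniform
case $\phi_i(w)=1/n$, so that $w=\max\{q+L,\,Ln^{1-1/L}\}$, and
$W_i=nW$ by symmetry. $\Box$

\begin{remark}\rm
For fixed $s\ge2$, (\ref{equnif}) contradicts the bound $O(q+s\sqrt n)$
of Alistarh, Censor-Hillel and Shavit (2016; Theorem 4 in the arXiv
version). That bound is obtained by analysing $s=1$ and multiplying by
$s$. However, between two successes some process must take $s+1$
steps. The probability that any of the $n$ processes does so within $t$
steps is at most $n(t/n)^{s+1}$, which is small unless $t$ is at least
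of order $n^{s/(s+1)}$. This concerns the algorithm as it is written
there, with $R$ read first, so that the CAS validates the whole scan.
For $s=1$, (\ref{equnif}) confirms their bound and its tightness.
\end{remark}

Without preambles, the upper bound in (\ref{eqth1b}) is sharp for every
process, and the constant in (\ref{eqth1}) can be identified.

\begin{theorem}\label{th2}
Suppose that Assumption \ref{asp} holds and that $q_i=0$ for all $i$.
\begin{enumerate}
\item[(i)] With constants depending only on $\max_js_j$,
$$ W_i\asymp \frac{1}{p_i(p_iw)^{s_i}},\qquad i=1,\ldots,n. $$
\item[(ii)] Let $s_i=s$ be fixed and $L=s+1$. Along any sequence of
schedulers with $\max_ip_i/\|p\|_L\to0$,
$$ \|p\|_L\,W\to (L\cdot L!)^{1/L}\,\Gamma(1+1/L). $$
\end{enumerate}
\end{theorem}

In $SCU(0,s)$ we have $w=L/\|p\|_L$. Part (i) then reads
$W_i\asymp\|p\|_L^s/p_i^{L}$, which for $s=1$ is the result of Alistarh,
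Sauerwald and Vojnovi\'c (2015). For $s=1$ and the uniform scheduler,
part (ii) gives $W\sim\sqrt{\pi n}$. The limit comes from the same
Poisson approximation as in the multiple birthday problem (Klamkin and
Newman, 1967).

We now turn to arbitrary algorithms. An {\em object} has a state $x$
and a family of maps that contains the identity and is closed under
composition. The operation $f$ replaces $x$ by $f(x)$ and returns $x$.
Every deterministic sequential object is of this form: the maps are
represented by lists of operations, and a response is computed locally
from the returned state. An implementation is {\em linearizable} if each
operation appears to take effect at one instant between its invocation
and its return (Herlihy and Wing, 1990).

\begin{theorem}\label{th3}
There is an absolute constant $C$ such that, for every object and every
$n$, the following hold for the two algorithms of Section 2.4. Both are
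deterministic, linearizable and wait-free. They use $O(n)$ registers,
each holding at most $C$ integers, states and maps.
\begin{enumerate}
\item[(i)] In the static algorithm, under Assumption \ref{asp} and given
any past, an operation of process $i$ takes at most
$Cp_i/\min_{j\le i}p_j$ steps of that process in expectation. For the
uniform scheduler, this is at most $C$.
\item[(ii)] The adaptive algorithm does not depend on $p$. Under
Assumption \ref{asp} it satisfies, almost surely,
$$ W\le C\quad\text{and}\quad W_i\le C/p_i,\qquad i=1,\ldots,n. $$
\end{enumerate}
\end{theorem}

If every operation takes at least one step, then $W\ge1$ and
$W_i\ge1/p_i$. So part (ii) is optimal up to the constant, for all
processes and all schedulers at once.

\smallskip
2.4. {\em The combining tree.} Combining requests on the way to a root
and splitting the replies on the way back is a classical idea (Kruskal,
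Rudolph and Snir, 1988; Goodman, Vernon and Woest, 1989). So is letting
any process advance a shared node (Herlihy, 1991; Afek, Dauber and
Touitou, 1995). The new ingredient is the assignment of processes to
nodes.

\smallskip
{\em The tree.} Let $d=2^{14}$. Order the nonempty words over
$\{0,\ldots,d-1\}$ by length, and words of equal length
lexicographically. The first $2n$ words are the {\em positions},
numbered $1,\ldots,2n$. Their proper prefixes are the {\em nodes}, and
the empty word is the root. The {\em ports} of a node $v$ are the
positions and the nodes obtained by appending one letter to $v$, and $v$
is their {\em parent}. A word that is both a position and a node counts
as two ports. A node has at most $\Delta=2d$ ports, listed in a fixed
order.

The {\em post} of a position $z$ is the node obtained by deleting from
$z$ its last odd letter and all the letters that follow it. If $z$ has no
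odd letter, its post is the root. Thus
\begin{equation}\label{eqpost}
\text{at least $(d/2)^m$ words of length $|v|+m$ have post $v$},\qquad m\ge1.
\end{equation}

\smallskip
{\em The nodes.} Each position and each node has one register. A port
$u$ displays a {\em request} $(k_u,f_u)$ in its own register, and its
parent's register holds a {\em reply} $(\ell_u,x_u)$. Initially
$k_u=\ell_u=0$. The request is {\em pending} if $k_u=\ell_u+1$. The
register of a node also holds a list, called the batch, and the current
phase. The root has a counter $k_v$ like the other nodes, and it holds
the state of the object. A node $v$ repeats the following cycle of
transitions.
\begin{itemize}
\item[(P)] For each port $u$ in turn, one transition reads the request of
$u$ and appends $(u,f_u)$ to the batch if it is pending. The last of
these transitions also increases $k_v$ by one, and sets $f_v$ to the map
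that applies the maps of the batch in order.
\item[(D)] One further transition is enabled once the parent's register
shows $\ell_v=k_v$. At the root it is always enabled. Let $x$ be $x_v$,
or the state of the object if $v$ is the root. For each $(u,f_u)$ in
the batch in order, replace the reply to $u$ by $(\ell_u+1,x)$, and then
replace $x$ by $f_u(x)$. The root stores the final $x$ as the new state.
The batch is emptied.
\end{itemize}
Transitions of type (P) are always enabled. A {\em visit} to $v$ consists
of three steps. The visitor reads the register of $v$. It reads the one
register that the next transition needs. If the transition is enabled,
it tries to perform it by a CAS on the register of $v$. A step that is
not needed is replaced by a dummy read.

\smallskip
{\em The processes.} A process at position $z$ works in rounds of ten
steps. It visits the parent of $z$, the post of $z$, and the next
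ancestor of $z$ in a fixed cyclic order. It then takes one {\em client
step}. To perform the operation $f$, its successive client steps read
the number $k=k_z$, write the request $(k+1,f)$, and read the parent's
register until it shows $\ell_z=k+1$. The process then returns $x_z$.

In the {\em static algorithm}, process $i$ stays at position $i$. In the
{\em adaptive algorithm} there are, in addition, $n$ step counters, an
array $\rho$ that is initially the identity, and an initially empty
owner register for each of the positions $1,\ldots,n$. Process $i$ is at
the position that it owns, or at $n+i$ if it owns none. Each of its
operations begins with the following client steps.
\begin{enumerate}
\item Write the number of steps taken so far into counter $i$.
\item Read $\rho[i]$.
\item If a position other than $\rho[i]$ is owned, release it.
\item If no position is owned, try once to acquire position $\rho[i]$ by
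a CAS on its owner register.
\end{enumerate}
Before these steps, in its operations number $2,4,8,\ldots$, process $1$
uses $2n$ client steps for a {\em revision}. It reads all the counters and
writes their ranks into $\rho$, giving rank $1$ to the largest and
breaking ties by index.

\section{Examples and Applications}

The first two examples show effects that are absent from the basic
read--CAS loop. The other two apply Theorem \ref{th3}.

\vglue 0.1in\noindent
{\it Example 1: A power-law scheduler.} Fix $s$ and $1/L<\alpha<1$, and let
$p_i$ be proportional to $i^{-\alpha}$. For $1\le k\le n/2$, the two terms
in Corollary \ref{cor1} have orders $(q+1)(n/k)^{1-\alpha}$ and
$n^{1-\alpha}k^{\alpha-1/L}$. They cross when $k$ is of order
$(q+1)^{L/s}$. For $k>n/2$, the first term has order $q+1$. It follows that
$$ W\asymp q+n^{1-\alpha}(q+1)^{(\alpha L-1)/s}. $$
So the costs of the preamble and of the loop do not simply add, even
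for $s=1$. A longer preamble keeps the fastest processes out of the
loop, and the slower ones that remain need longer to produce a success.

\vglue 0.1in\noindent
{\it Example 2: Two methods.} Take the uniform scheduler and no preambles.
Let $m$ processes have $s_i=1$, where $1\le m\le n/2$, and let the others
have $s_i=2$. Then $w\asymp\min\{n/\sqrt m,\,n^{2/3}\}$. By Theorem
\ref{th2}, a process with the longer scan has
$W_i\asymp n\max\{m,n^{2/3}\}$. Once $m$ exceeds $n^{2/3}$, the short
method improves the system latency at the expense of the long one.

\vglue 0.1in\noindent
{\it Example 3: Fetch-and-increment.} Here the maps are $x\mapsto x+a$. After
$t$ steps, every register of the combining tree holds $O(\log(n+t))$
bits. Under the uniform scheduler, the read--CAS loop has system
latency about $\sqrt{\pi n}$, the best worst-case algorithms guarantee
$O(\log n)$, and the static algorithm has latency $O(1)$. Other
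operations with a short description of their compositions, such as swap
and fetch-and-add, also need only small registers.

\vglue 0.1in\noindent
{\it Example 4: General objects.} For an arbitrary sequential object, each map
in the tree is a list of at most $n$ operations. Theorem \ref{th3} is then
a universal construction with large registers. This is the setting in
which $\Theta(\log n)$ is the optimal order against an adversary.

\section{Conclusions}

The system latency of a scan-and-validate algorithm is governed by the
single equation $\Phi(w)=1$. Under the uniform scheduler, its contention
factor is $n^{s/(s+1)}$, which is larger than was thought when
$s\ge2$. Contention is nevertheless not inherent in the model. A
wait-free combining tree gives every process a constant number of steps
per operation.

The results have limits. With preambles and an asymmetric system, we
have not shown that the upper bound in (\ref{eqth1b}) is sharp for slow
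processes. The constant in Theorem \ref{th3} is very large, so that the
theorem settles the order of growth and is not a practical proposal.
Its part (ii) is a statement about the long run, with no uniform bound
on the time needed to learn the speeds. Finally, the latency bounds use
the assumptions that processes are never idle and that each access to a
register costs one step.

\section*{Appendix. Proofs}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{A}

We prove Theorems \ref{th1}, \ref{th2} and \ref{th3} in this order. In
each case the lemmas are stated first and proved after the theorem.

Throughout, process $i$ takes its steps at the points of a Poisson process
of rate $p_i$, called its clock, and the clocks are independent. This
does not change the law of the sequence of steps. Since the total rate
is one, it does not change the latencies either. For $\mu>0$ and an
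integer $k\ge1$,
\begin{equation}\label{eqpoi}
(1-e^{-\mu/k})^k\le\pr(\Poi(\mu)\ge k)\le\mu^k/k!\le(e\mu/k)^k.
\end{equation}
The first bound follows by asking for a point in each of $k$ equal
subintervals. We also use $1-e^{-y}\ge y/2$ for $0\le y\le1$.

For a scan-and-validate algorithm, record the place of each process in its
program, and whether its current attempt has been invalidated. This is a
finite Markov chain. If each process in turn runs alone until it
succeeds, we reach the state in which all are about to begin an
operation. So the stationary distribution is unique, and we work with
the stationary chain. Let $\theta_i$ be the rate of successes of process
$i$, and $\lambda=\sum_i\theta_i$. By the ergodic theorem,
$W_i=1/\theta_i$ and $W=1/\lambda$.

Let $\pr_0$ be the Palm law, under which there is a success at time $0$,
and let $T$ be the time of the next success. Under $\pr_0$ the clocks
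after time $0$ are independent of the state at time $0$. We use the
following standard facts (Baccelli and Br\'emaud, 2003, Chapter 1). The
expected number of successes in $(0,t]$ that have a given
shift-invariant mark is $\lambda t$ times the $\pr_0$-probability of that
mark. Also,
\begin{equation}\label{eqpalm}
\ep_0T=W,\qquad \ep_0(T-t)^+=W\,\pr(\text{no success in }(0,t]).
\end{equation}

Let $b_i$ be the probability that process $i$ is {\em in the loop}, meaning
that its next step belongs to an attempt. Let $\nu_i$ be the rate of its
failed attempts. Counting its steps gives the balance equations
\begin{equation}\label{eqbal}
p_i(1-b_i)=q_i\theta_i,\qquad p_i=(q_i+L_i)\theta_i+L_i\nu_i.
\end{equation}
The attempts of process $i$ are disjoint in time, and each failed one
contains a success of another process. Hence $\nu_i\le\lambda$.

\begin{lemma}\label{lem1}
For every $i$, we have $\theta_iW\ge\phi_i(W/75)$.
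\end{lemma}

{\bf Proof of Theorem \ref{th1}.} Summing the lemma over $i$ gives
$1\ge\Phi(W/75)$. Thus $W\le75w$.

For the lower bound, let $E_i$ be the event that the success at time $T$
belongs to process $i$ and that $T\le2W$. By (\ref{eqbal}),
$$ \pr_0(E_i)\le\theta_iW\le p_iW/(q_i+L_i). $$
A successful attempt begins after the previous success. So on $E_i$,
process $i$ takes at least $L_i$ steps in $(0,2W]$, and (\ref{eqpoi}) gives
$\pr_0(E_i)\le(2ep_iW/L_i)^{L_i}$. Therefore
$\pr_0(E_i)\le\phi_i(2eW)$. By Markov's inequality,
$$ \tfrac12\le\pr_0(T\le2W)=\sum_i\pr_0(E_i)\le\Phi(2eW). $$
By (\ref{eqscale}), $\Phi(4eW)\ge1$. Hence $w\le4eW\le11W$, and
(\ref{eqth1}) is proved.

The lower bound in (\ref{eqth1b}) follows from (\ref{eqbal}). For the upper
bound, note that
$$ \frac{t}{\phi_i(t)}=\frac1{p_i}\max\Big\{q_i+L_i,\
L_i\Big(\frac{L_i}{p_it}\Big)^{s_i}\Big\} $$
is non-increasing in $t$. Lemma \ref{lem1} says that
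$W_i\le75\,t/\phi_i(t)$ for $t=W/75$, and $W/75\ge w/825$. $\Box$

\smallskip
{\bf Proof of Lemma \ref{lem1}.} We drop the index $i$ from
$p,q,s,L,b,\theta,\phi$, and put $y=pW/L$. If $y\ge2$, then
(\ref{eqbal}) gives $(q+L)\theta\ge p-L\lambda\ge p/2$. If $b\le1/2$, it
gives $q\theta\ge p/2$. In both cases $\theta W\ge\phi(W/2)$. So assume
that $y<2$ and $b>1/2$. Put
$$ h=W/4,\qquad H=2L/p+h\le3L/p. $$
If $\theta H\ge1/8$, then $\theta\ge p/(24L)$ and
$\theta W\ge\phi(W/24)$. So assume also that $\theta H<1/8$. The event
$E$ that process $i$ succeeds in $(0,H]$ then satisfies
$\pr(E)\le\theta H<1/8$.

Define the {\em reduced system} by removing process $i$ at time $0$ and
letting the others continue from their current state with the same
clocks. Only a success changes $R$. Hence the two systems have the same
successes until process $i$ first succeeds. For $t\in[L/p,2L/p]$, let
$B_t$ be the event that process $i$ is in the loop at time $0$ and that
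the reduced system has no success in $(t,t+h]$. The original system has
a success in that interval with probability at most $\lambda h=1/4$.
Therefore
\begin{equation}\label{eqBt}
\pr(B_t)\ge b-\tfrac14-\pr(E)\ge\tfrac18.
\end{equation}
The events $B_t$ are determined by the state at time $0$ and the other
clocks. These are independent of the clock of process $i$ after time $0$.

Suppose that process $i$ is in the loop at time $0$. Let
$k\in\{0,\ldots,L-1\}$ be the number of steps remaining in its current
attempt, with $k=0$ if it is about to begin one. Let $\sigma$ be the time
of its $(k+1)$-th step. Given the state at time $0$ and the other clocks,
the density of $\sigma$ at $t\in[L/p,2L/p]$ is
$$ p\,e^{-pt}(pt)^k/k!\ge p\,e^{-2L}, $$
because $(pt)^k\ge L^k\ge k!$. Suppose that $\sigma=t$ lies in this range,
that $B_t$ occurs, and that process $i$ takes $s$ more steps in
$(t,t+h]$. Then $E$ occurs. Indeed, either process $i$ has succeeded
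before time $t$, or it begins an attempt at time $t$ and completes it
with no success in between. Integrating over $t$ and using
(\ref{eqBt}), we obtain
$$ \theta H\ge\pr(E)\ge\frac Lp\cdot p\,e^{-2L}\cdot\frac18\cdot
\pr(\Poi(ph)\ge s). $$
Since $ph/s\ge y/4$ and $y<2$, the last probability is at least
$(y/8)^s$ by (\ref{eqpoi}). As $H\le3L/p$, it follows that
$\theta\ge p\,e^{-2L}(y/8)^s/24$. Using $pW=yL$ and $L\ge2$, we conclude that
$$ \theta W\ge\frac L3\Big(\frac{y}{8e^2}\Big)^L\ge
\Big(\frac y{75}\Big)^L\ge\phi(W/75).\qquad\Box $$

\medskip
Now let all $q_i$ be zero. Successful and failed attempts have the same
length. So the {\em phase} of process $j$, which is the number of steps
already taken in its current attempt, depends only on its initial value
and its own clock. In the stationary chain the phase processes are
therefore independent, and each phase is uniform on
$\{0,\ldots,L_j-1\}$. In the next lemma and in the proof of Theorem
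\ref{th2}, the positive constants $c$ and $C$ depend only on $\max_js_j$.

\begin{lemma}\label{lem2}
If all $q_i$ are zero, the probability that a given interval of length $t$
contains no complete attempt of process $j$ is at most $e^{-c\phi_j(t)}$.
\end{lemma}

An interval that contains a complete attempt also contains a success:
either the attempt itself, or the one that made it fail.

\smallskip
{\bf Proof of Theorem \ref{th2}.} (i) Since $\phi_i(w)\le1$ and $q_i=0$, we
have $p_iw\le L_i$. The upper bound on $W_i$ thus follows from
(\ref{eqth1b}). It remains to show that $\theta_i\le Cp_i(p_iw)^{s_i}$.
If $\phi_i(w)>1/2$, then $p_iw>L_i/2\ge1$, and $\theta_i\le p_i$ is
enough. Otherwise (\ref{eqscale}) gives
$\sum_{j\ne i}\phi_j(t)\ge t/(2w)$ for $t\ge w$. The attempts of process
$i$ begin at rate $p_i/L_i$. Their durations have the gamma law with shape
$s_i$ and rate $p_i$, independently of the other phase processes. An
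attempt fails if it contains a complete attempt of another process. By
Lemma \ref{lem2},
$$ \theta_i\le\frac{p_i}{L_i}\int_0^\infty
\frac{p_i^{s_i}t^{s_i-1}}{(s_i-1)!}
\exp\Big\{-c\sum_{j\ne i}\phi_j(t)\Big\}dt\le Cp_i(p_iw)^{s_i}. $$

(ii) Put $\omega=1/\|p\|_L$, $\delta=\omega\max_ip_i$ and
$a_i=(p_i\omega)^L$, so that $\sum_ia_i=1$. We have $w=L\omega$, and
$W\asymp\omega$ by Theorem \ref{th1}. Let $Y(t)$ be the sum of the $a_i$
over the processes in phase $0$ at time $t$, taken right-continuous.
Then $Y(0)$ has mean $1/L$ and variance at most $\delta^L$. The total
weight of the processes that take a step in $(0,W]$ has mean at most
$C\delta$. So, for each $\epsilon>0$,
$$ \beta:=\pr\Big(\sup_{0\le t\le W}|Y(t)-1/L|>\epsilon\Big)\to0. $$

We transfer this to $\pr_0$. Let $\eta>0$. At most $1+1/\eta$ successes in
$(0,W]$ are followed by a gap longer than $\eta W$. Since $\lambda W=1$,
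$$ \pr_0\big(|Y(0)-1/L|>\epsilon,\ T>\eta W\big)\le(1+1/\eta)\beta\to0. $$
Moreover, $\pr_0(T\le\eta W)\le\sum_i(p_i\eta W)^L\le C\eta^L$ by
(\ref{eqpoi}). As $\eta$ is arbitrary, $Y(0)\to1/L$ in
$\pr_0$-probability.

Just after a success, all attempts in progress are invalid. So $T$ is
the first time at which some process completes a new attempt. A process
in phase $0$ needs $L$ steps for this, and any other process needs more.
For fixed $t$, the probability that process $i$ takes enough steps by
time $t\omega$ is $(1+O(\delta))a_it^L/L!$ in the first case, and
$O(\delta a_i)$ in the second. The clocks are independent, and
$\max_ia_i\to0$. Hence
$$ \pr_0(T>t\omega)=\ep_0\exp\{-Y(0)t^L/L!+o(1)\}\to
\exp\{-t^L/(L\cdot L!)\}. $$
Finally, (\ref{eqpalm}), Lemma \ref{lem2} and (\ref{eqscale}) show that, for
$t\ge L$,
$$ \ep_0(T/\omega-t)^+\le Ce^{-c\Phi(t\omega)}\le Ce^{-ct/L}. $$
Thus $T/\omega$ is uniformly integrable, and
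$W/\omega\to\int_0^\infty\exp\{-t^L/(L\cdot L!)\}dt$. This is the stated
constant. $\Box$

\smallskip
{\bf Proof of Lemma \ref{lem2}.} Put $y=p_jt/L_j$, so that
$\phi_j(t)=\min\{y,y^{L_j}\}$. There is a complete attempt if the process
starts the interval in phase $0$ and takes $L_j$ steps. If $y\le4$, this
has probability at least
$L_j^{-1}(1-e^{-y})^{L_j}\ge L_j^{-1}(y/5)^{L_j}\ge c\phi_j(t)$.
There is also a complete attempt whenever the process takes $2L_j$
steps. If $y>4$, the Chernoff bound
$\pr(\Poi(\mu)\le\mu/2)\le e^{-\mu/8}$ shows that this fails with
probability at most $e^{-yL_j/8}\le e^{-\phi_j(t)/4}$. $\Box$

\medskip
Two more lemmas are needed for Theorem \ref{th3}. From now on, $C$
denotes absolute constants.

\begin{lemma}\label{lem3}
Under any schedule, both algorithms are linearizable and have the
following properties.
\begin{enumerate}
\item[(a)] If the next transition of a node is enabled at time $t$, the node
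makes a transition no later than the end of any visit begun after $t$.
\item[(b)] A request that is pending at time $t$ is answered no later than
the end of the first cycle of its parent that begins after $t$.
\end{enumerate}
There is a number $B=B(n)$ such that every operation returns within $B$
steps of its process.
\end{lemma}

\begin{lemma}\label{lem4}
Suppose that from some time on the processes stay at fixed positions,
and that the positions $1,\ldots,z$ are all occupied by processes of rate at
least $r$. From then on, given any past, a pending request of position
$z$ is answered within expected time $C/r$.
\end{lemma}

{\bf Proof of Theorem \ref{th3}.} Lemma \ref{lem3} gives linearizability and
wait-freedom. The number and contents of the registers are clear from the
construction.

(i) Apply Lemma \ref{lem4} with $r=\min_{j\le i}p_j$. Apart from the wait
for the reply, an operation needs a bounded number of rounds. So its
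expected duration is at most $C/r$. By optional stopping, the expected
number of steps of process $i$ is $p_i$ times the expected duration.

(ii) Call a ranking {\em correct} if the rates $p_j$ are non-increasing in
the rank. Counter $j$ lags behind the number of steps of process $j$ by at
most $2B$, and a revision lasts at most $B$ steps of process $1$. By the
strong law of large numbers, the value of counter $j$ read in a revision
begun at time $t$ is $(p_j+o(1))t$. Hence, almost surely, all but finitely
many revisions produce a correct ranking.

Between two revisions, $\rho$ is a fixed permutation. After a revision, wait
until each process has performed a whole operation begun after it. From
then on, no process $j$ owns or requests a position other than $\rho[j]$.
Wait again until each process has performed a whole operation begun after
that moment. Now each process $j$ owns $\rho[j]$, and keeps it until the
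next revision begins. Call the time from the start of a revision until
this moment an {\em unsettled period}. If the next revision begins earlier,
the period ends there. Each of the two waits is over once every process
has taken $2B$ steps. So the expected number of steps in an unsettled
period is bounded by a constant depending only on $n$ and $p$.

Fix $i$. Call an operation of process $i$ {\em regular} if it begins after
the first revision, meets no unsettled period, and runs under a correct
ranking. Let $Z_k$ be the number of steps in its $k$-th operation if that
operation is regular, and let $Z_k=0$ otherwise. If the operation begins
outside the unsettled periods and under a correct ranking, compare it
with the execution in which all later revisions are skipped. The two
executions agree until the next revision begins. In the second one, Lemma
\ref{lem4} applies with $r=p_i$. As in part (i), the conditional mean of
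$Z_k$, given the past at the start of the operation, is at most $C$.
Since $0\le Z_k\le B$, the strong law for martingale differences yields
\begin{equation}\label{eqreg}
\limsup_{K\to\infty}\frac1K\sum_{k\le K}Z_k\le C\quad a.s.
\end{equation}

By Markov's inequality and the Borel--Cantelli lemma, the $m$-th
unsettled period contains at most $m^2$ steps for all large $m$. When
process $i$ completes its $K$-th operation, it has taken at most $BK$ steps.
Process $1$ has then taken $O(K)$ steps, and has made $O(\log K)$ revisions.
So only $O(\log^3K)$ of these $K$ operations are not regular, almost surely,
and each has at most $B$ steps. Together with (\ref{eqreg}), this shows that
process $i$ takes at most $C$ steps per operation in the long run.
Therefore $\liminf_tN_i(t)/t\ge p_i/C$. Summing over $i$ gives $W\le C$.
$\Box$

\smallskip
{\bf Proof of Lemma \ref{lem3}.} The pair formed by $k_v$ and the phase of a
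node $v$ never repeats. So if the CAS of a visit succeeds, the register of
$v$ was unchanged throughout the visit. In particular, the information used
by a transition was read after the previous transition of $v$.

A position is used by one process at a time, and it is released only after
the reply has been read. By induction on the steps,
$\ell_u\le k_u\le\ell_u+1$ for each port $u$. Indeed, $u$ issues a new request
only after seeing the reply to the previous one. Its parent answers only
requests in its batch, and it polls $u$ once per cycle. It follows that a
pending request is unchanged until it is answered, and that a reply is
unchanged until the next request is issued. Hence a pending request or
a reply read during a successful visit is still in place at the time of
its CAS. Also, every request enters at most one batch.

For (a), an enabled transition remains enabled until it is performed. If
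no other visit performs it first, the CAS of the given visit succeeds. For
(b), a cycle that begins after $t$ reads the port after $t$. Unless the
request has already been answered, it enters the batch and is answered
at the end of that cycle.

Associate a list of operations with each request. For a position, it is
the single operation requested. For a node, it is the concatenation of the
lists in its batch. The map of a request applies the operations of its
list in order. Each operation occurs in at most one list of the root. Let
the operations in such a list take effect, in their order, at the
corresponding transition (D) of the root. The root then always holds the
state produced by the operations that have taken effect. By induction
from the root downwards, the reply to a request is the state just before
the operations of its list. So each operation returns the correct value,
and it takes effect after its request is written and before its reply is
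available. This proves linearizability.

Finally, let a process have a pending request at position $z$, and let
$v_1,\ldots,v_a$ be the ancestors of $z$, from its parent to the root.
Measure time in steps of this process. Any $10(a+1)$ consecutive steps
contain a complete visit to each $v_j$. Let $\tau_j=10(a+1)$, and let $A_j$ be
the longest possible time until a pending request at a port of $v_j$ is
answered, with $A_{a+1}=0$. To finish a cycle, $v_j$ needs at most $\Delta$
transitions (P), a reply from $v_{j+1}$ if $j<a$, and one transition (D).
By (a) and (b),
\begin{equation}\label{eqrec}
A_j\le2\{(\Delta+1)\tau_j+A_{j+1}\},\qquad\text{so that}\qquad
A_1\le(\Delta+1)\sum_{j=1}^a2^j\tau_j.
\end{equation}
The remaining client steps of an operation number $O(n)$, including a
possible revision. This gives the bound $B$. $\Box$

\smallskip
{\bf Proof of Lemma \ref{lem4}.} Let $v_1,\ldots,v_a$ be the ancestors of $z$
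as above, so that $z$ has length $a$ and $v_j$ has length $a-j$. We claim that
at least
$$ m_j=(d/2)^{j-1}=2^{13(j-1)} $$
processes of rate at least $r$ visit $v_j$ at a fixed place in each of their
rounds. For $j=1$, the process at $z$ does so. For $j\ge2$, (\ref{eqpost})
provides $m_j$ words of length $a-1$ with post $v_j$. They all precede $z$, so
they are positions occupied by processes of rate at least $r$.

A round has ten steps and a visit has three. Hence any twelve consecutive
steps of one of these processes contain a complete visit to $v_j$. Put
$t_j=12\,m_j^{-1/12}/r$. By (\ref{eqpoi}), each of the $m_j$ processes takes
twelve steps in a given interval of length $t_j$ with probability at least
$(m_j^{-1/12}/2)^{12}=2^{-12}/m_j$. So at least one of them does, with
probability at least $1-\exp(-2^{-12})$. Disjoint intervals are
independent. Therefore, from any stopping time and given any past, the
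expected time until a new visit to $v_j$ has been begun and completed is
at most
$$ \tau_j:=C\,2^{-13(j-1)/12}/r. $$

Now let $A_j$ be the supremum, over all pasts, of the expected time until a
pending request at a port of $v_j$ is answered. Parts (a) and (b) of Lemma
\ref{lem3} and the strong Markov property of the clocks show that
(\ref{eqrec}) holds for these $A_j$ and $\tau_j$. Hence
$$ A_1\le\frac{C(\Delta+1)}{r}\sum_{j\ge1}2^{\,j-13(j-1)/12}. $$
The series converges and $\Delta$ is an absolute constant, so the lemma is
proved. $\Box$

\bigskip
\begin{center}
REFERENCES
\end{center}
\footnotesize
\begin{enumerate}
\item[{[1]}] {\sc Afek, Y., Dauber, D.} and {\sc Touitou, D.} (1995). Wait-free
made fast. In {\em Proc. 27th ACM Symposium on Theory of Computing} 538--547.

\item[{[2]}] {\sc Alistarh, D., Censor-Hillel, K.} and {\sc Shavit, N.} (2016). Are
lock-free concurrent algorithms practically wait-free? {\em J. ACM} {\bf 63}(4).
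arXiv:1311.3200.

\item[{[3]}] {\sc Alistarh, D., Sauerwald, T.} and {\sc Vojnovi\'c, M.} (2015).
Lock-free algorithms under stochastic schedulers. In {\em Proc. ACM Symposium on
Principles of Distributed Computing} 251--260.

\item[{[4]}] {\sc Atalar, A., Renaud-Goud, P.} and {\sc Tsigas, P.} (2016). How
lock-free data structures perform in dynamic environments: models and analyses.
arXiv:1611.05793.

\item[{[5]}] {\sc Baccelli, F.} and {\sc Br\'emaud, P.} (2003). {\em Elements of
Queueing Theory}, 2nd ed. Springer, Berlin.

\item[{[6]}] {\sc Bender, M. A., Blelloch, G. E., Farach-Colton, M., Hu, Y.,
Johnson, R., Oshman, R.} and {\sc Zhou, R.} (2026). Fast concurrent primitives
despite contention. arXiv:2604.14530.

\item[{[7]}] {\sc Ellen, F.} and {\sc Woelfel, P.} (2013). An optimal implementation
of fetch-and-increment. In {\em Proc. 27th International Symposium on Distributed
Computing} 284--298.

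\item[{[8]}] {\sc Goodman, J. R., Vernon, M. K.} and {\sc Woest, P. J.} (1989).
Efficient synchronization primitives for large-scale cache-coherent
multiprocessors. In {\em Proc. ASPLOS III} 64--75.

\item[{[9]}] {\sc Herlihy, M.} (1991). Wait-free synchronization. {\em ACM Trans.
Program. Lang. Syst.} {\bf 13} 124--149.

\item[{[10]}] {\sc Herlihy, M.} and {\sc Wing, J. M.} (1990). Linearizability: a
correctness condition for concurrent objects. {\em ACM Trans. Program. Lang. Syst.}
{\bf 12} 463--492.

\item[{[11]}] {\sc Jayanti, P.} (1998). A time complexity lower bound for randomized
implementations of some shared objects. In {\em Proc. 17th ACM Symposium on
Principles of Distributed Computing} 201--210.

\item[{[12]}] {\sc Klamkin, M. S.} and {\sc Newman, D. J.} (1967). Extensions of the
birthday surprise. {\em J. Combin. Theory} {\bf 3} 279--282.

\item[{[13]}] {\sc Kruskal, C. P., Rudolph, L.} and {\sc Snir, M.} (1988). Efficient
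synchronization on multiprocessors with shared memory. {\em ACM Trans. Program.
Lang. Syst.} {\bf 10} 579--601.

\item[{[14]}] {\sc Michael, M. M.} and {\sc Scott, M. L.} (1996). Simple, fast, and
practical non-blocking and blocking concurrent queue algorithms. In {\em Proc. 15th
ACM Symposium on Principles of Distributed Computing} 267--275.

\item[{[15]}] {\sc Treiber, R. K.} (1986). Systems programming: coping with
parallelism. Technical Report RJ 5118, IBM Almaden Research Center.
\end{enumerate}

\end{document}
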